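\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The Gaussian law for $\zeta'/\zeta(s)$]{Relative errors and the exact range in the Gaussian law for the logarithmic derivative of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lester showed that $\zeta'/\zeta(\s+it)$, $0\le t\le T$, is asymptotically a complex Gaussian when $\s\to1/2$ and $\psi=(2\s-1)\log T\to\infty$, with an additive error term for rectangles. We prove multiplicative upper and lower bounds for Borel sets. They give a local limit theorem at every scale above $\psi^{-1/2}$, and Gaussian asymptotics in the tails, in a range that is optimal when $(2\s-1)^3\log T\to\infty$. We also show that the real and imaginary parts each converge in total variation, and that Lester's two conditions on $\s$ are necessary. All results are unconditional.
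\end{abstract}

\maketitle

\section{Introduction}

Write $s=\s+it$, with $1/2<\s\le1$, and let $T$ be large. By a theorem of Selberg, the logarithm of the Riemann zeta-function $\zeta(s)$ is approximately Gaussian on and close to the critical line. For the logarithmic derivative, Guo \cite{Guo} made a comparison with a random Euler product, and Lester \cite{Les} established a Gaussian law. To state it, put
\[
\delta=2\s-1,\qquad \psi=\delta\log T,\qquad V=\frac12\sum_{n\ge2}\frac{\Lambda(n)^2}{n^{2\s}},\qquad X(t)=V^{-1/2}\frac{\zeta'}{\zeta}(\s+it).
\]
Then $2V=\delta^{-2}+O(1)$ and $V\asymp\delta^{-2}$. For Borel sets $B\subset\C$ let
\[
\mu(B)=\frac1T\meas\{t\in[0,T]:X(t)\in B\},\qquad \Phi(B)=\int_B\varphi\,dA,\qquad\varphi(z)=\frac{e^{-|z|^2/2}}{2\pi},
\]
where $dA$ is area measure. Lester's main theorem says that if $\psi\to\infty$ and $\delta\to0$, then
\begin{equation}\label{lester}
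\mu(R)=\Phi(R)+O\Big(\frac{\meas(R)+1}{\Omega}\Big),\qquad \Omega=e^{-10}\min\Big(V^{3/2},\sqrt{\psi/\log\psi}\Big),
\end{equation}
for rectangles $R$ parallel to the axes with sides longer than $1/\Omega$. On the basis of conditional moment formulas, he also suggested that the Gaussian law should fail when $\psi\asymp1$.

For $\log\zeta(s)$, additive discrepancy bounds were later proved by Lamzouri, Lester and Radziwi\l\l\ \cite{LLR} for fixed $\s$, and by Ha and Lee \cite{HL} and Lee \cite{Lee} near the critical line. Lee's bound, against the random model, is $O(\psi^{-1/2}\log\log T)$. On the critical line, Radziwi\l\l\ \cite{Rad} extended Selberg's theorem into the tails, and Hagen and Heap \cite{HH} have reached the range that he conjectured. Ge \cite{Ge} proved a random matrix analogue of Lester's theorem. Najnudel and Nikeghbali \cite{NN} obtained a Cauchy law for $\zeta'/\zeta(1/2+it)$, under a hypothesis on the zeros.

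In this article we strengthen \eqref{lester} in three ways. We replace its additive error by a relative one, so that very small and very distant sets can be treated. We allow one side of the rectangle to be any Borel set, with a weaker rate. Finally, we determine exactly for which $\s$ the Gaussian law holds.

The letters $c,C$ denote positive absolute constants that may change from line to line, and implied constants are absolute. We write $\E_TF=T^{-1}\int_0^TF(t)\,dt$. A point $z\in\C^d$ is identified with its real coordinates $(z_1,\dots,z_{2d})$, and $w\cdot z=\sum w_jz_j$ for $w\in\C^{2d}$. In particular, $\lambda\cdot z=\Re(\bar\lambda z)$ for $\lambda,z\in\C=\R^2$. Nontrivial zeros of $\zeta(s)$ are written $\rho=\beta+i\gamma$, and $N(\s,T)$ counts those with $\beta>\s$ and $0<\gamma\le T$.

\section{Main Results and an Outline of the Proofs}

Let $\chi$ be the random completely multiplicative function whose values at the primes are independent and uniform on the unit circle. Let $\nu$ be the law of
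\[
Y=-V^{-1/2}\sum_n\Lambda(n)\chi(n)n^{-\s}.
\]
The measure $\mu$ is carried by a curve, so any comparison with $\Phi$ or $\nu$ on general sets must leave some room at the boundary. Put
\[
B^{+\e}=\{z:\dist(z,B)<\e\},\qquad B^{-\e}=\{z:\dist(z,\C\setminus B)\ge\e\}.
\]
Our main result is that a margin of order $\psi^{-1/2}$ removes the additive error altogether.

\begin{theorem}\label{main}
There are absolute constants $c_0,C_0>0$ with the following property. Suppose that $\psi$ and $V$ are sufficiently large, and put
\[
\e=C_0\psi^{-1/2},\qquad r_0=c_0\min(\psi,e^{1/\delta})^{1/2}.
\]
If $1\le r\le r_0$ and $B$ is any Borel subset of the disk $|z|\le r$, then
\begin{equation}\label{model}
\nu(B^{-\e})\le\mu(B)\le\nu(B^{+\e})
\end{equation}
and
\begin{equation}\label{gauss}
e^{-Cr^3V^{-3/2}}\,\Phi(B^{-\e})\le\mu(B)\le e^{Cr^3V^{-3/2}}\,\Phi(B^{+\e}).
\end{equation}
\end{theorem}

Here $r_0=c_0\sqrt\psi$ whenever $\delta\le1/\log\log T$. The theorem then applies to events whose probability is exponentially small in $\psi$.

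\begin{corollary}\label{cor}
For every convex set $B\subset\C$,
\begin{equation}\label{convex}
\mu(B)=\Phi(B)+O(V^{-3/2}+\psi^{-1/2}).
\end{equation}
Now let $1\le r\le c\min(\psi,V)^{1/2}$. If $B$ is a rectangle in the disk $|z|\le r$, of any orientation, with sides at least $\ell\ge\psi^{-1/2}$, then
\begin{equation}\label{relative}
\mu(B)=\Phi(B)\bigg(1+O\Big(\frac{r+\ell^{-1}}{\sqrt\psi}+\frac{r^3}{V^{3/2}}\Big)\bigg).
\end{equation}
The same holds, with $\ell=1$, if $B=\{|z|>r\}$ or $B$ is a half-plane at distance $r$ from the origin.
\end{corollary}

The estimate \eqref{convex} contains \eqref{lester}, without the logarithm, the factor $\meas(R)$ or the condition on the sides. The larger gain is in \eqref{relative}. For a square of side $\ell$ near the origin, \eqref{lester} is an asymptotic formula only if $\ell$ is much larger than both $V^{-3/4}$ and $(\log\psi/\psi)^{1/4}$. We need only $\ell\sqrt\psi\to\infty$. For a unit square at distance $r$, \eqref{lester} requires $r^2\ll\log\min(\psi,V)$. We need only $r^2=o(\min(\psi,V))$. This last range is best possible when $V=o(\psi)$, that is, when $\delta^3\log T\to\infty$; see Section \ref{corsec}.

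In one coordinate no margin is needed at all.

\begin{theorem}\label{tv}
Let $A\subset\R$ be a Borel set, $J\subset\R$ an interval and $\theta\in\R$. For $B=e^{i\theta}(A+iJ)$ we have
\[
\mu(B)=\Phi(B)+O(V^{-3/2}+\psi^{-1/4}).
\]
In particular, if $\psi\to\infty$ and $\s\to1/2$, then the real and imaginary parts of $X$ each converge to a standard normal variable in total variation.
\end{theorem}

We turn to the converse. Let $D=\sup_R|\mu(R)-\Phi(R)|$, where $R$ runs over rectangles parallel to the axes.

\begin{theorem}\label{lower}
If $0<\psi\le\sqrt{\log T}$, then
\begin{equation}\label{low1}
D\gg\frac{e^{-\psi^2/4}}{(1+\psi)^3}+\frac{N(\s,T)}{T\log T}.
\end{equation}
If $\psi\ge C\log(V+2)$, then $D\gg V^{-3/2}$. Consequently, for $\s=\s(T)\in(1/2,1]$, the measure $\mu$ converges weakly to $\Phi$ if and only if $\s\to1/2$ and $(2\s-1)\log T\to\infty$.
\end{theorem}

This confirms Lester's suggestion with no hypothesis on the zeros. It also shows that the term $V^{-3/2}$ is sharp: we have $D\asymp V^{-3/2}$ for $\delta\ge(\log T)^{-1/7}$. We do not determine the true dependence on $\psi$. One would like to prove $D\ll V^{-3/2}+e^{-c\psi}$, and our results fall short of this.

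The arithmetic input for the upper bounds is a formula for the Laplace transform. For Theorem \ref{tv} we include two derivatives. Let $X_d=(\delta\frac{d}{dt})^dX$, let $\bX=(X_0,X_1,X_2)$, and put
\[
\mathbf c_n=-V^{-1/2}\Lambda(n)n^{-\s}\big((-i\delta\log n)^d\big)_{d=0,1,2},\qquad \bY=\sum_n\mathbf c_n\chi(n).
\]

\begin{theorem}\label{laplace}
There is an absolute constant $c_1>0$ with the following property. If $\psi$ is sufficiently large, there is a set $\G\subset[0,T]$ of measure $T(1-O(e^{-c_1\psi}))$, on which $|\bX|\ll\sqrt\psi$, such that
\[
\E_T\big(\one_\G\,e^{w\cdot\bX}\big)=\E\,e^{w\cdot\bY}+O(e^{-c_1\psi})\qquad(w\in\C^6,\ |w|\le c_1\sqrt\psi).
\]
\end{theorem}

Like Lester, we start from an explicit formula of Selberg and a zero-density estimate. Complex exponential moments over a good set are used in \cite{Rad,LLR}, and the division of the primes into blocks follows Harper \cite{Har}. We truncate the exponential by the total length of its terms, and not block by block. This gives an exponentially small error.

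To deduce Theorem \ref{main} we bound a Cauchy transform, in place of using Beurling--Selberg functions. A holomorphic form of Cram\'er's exponential tilt makes the bound proportional to the density of $\nu$, even where that density is tiny. We then pass to arbitrary sets with a grid argument of the kind used by Laczkovich \cite{Lac} and by Sodin and Tsirelson \cite{ST}. Related smoothing inequalities are in \cite{BC}.

Theorem \ref{tv} comes from a regularized integration by parts in $t$, a device familiar from Malliavin calculus (see \cite{NP}). The bound \eqref{low1} rests on a one-sided mean value inequality, to which zeros on the right of the line contribute with a favourable sign.

\section{The Laplace Transform of $\zeta'/\zeta(\s+it)$}

\subsection{Approximation by a Dirichlet Polynomial}
Let $x=T^{1/40}$ and $v(n)=\min(1,\log(x^2/n)/\log x)$, and put
\[
\bP=\sum_{n\le x^2}v(n)\mathbf c_n\chi(n).
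\]
We regard such expressions both as random variables and, on taking $\chi(n)=n^{-it}$, as functions of $t$. We often use that $\psi\le\log T$.

\begin{lemma}\label{approx}
Let $\psi\ge1$. There is a union $\I\subset[0,T]$ of $O(Te^{-\psi/20}\log T)$ disjoint closed intervals, containing no pole of $X$, such that
\[
\meas([0,T]\setminus\I)\ll Te^{-\psi/20},\qquad \E_T\big(\one_\I|\bX-\bP|\big)\ll e^{-\psi/200}.
\]
\end{lemma}

\begin{proof}
We use two unconditional results of Selberg \cite[Theorems 9.19(C) and 14.20]{Tit}. These are the bound $N(\frac12+\alpha,T)\ll T^{1-\alpha/4}\log T$, uniform for $0\le\alpha\le1/2$, and the identity
\begin{multline*}
\frac{\zeta'}{\zeta}(s)+\sum_{n\le x^2}\frac{v(n)\Lambda(n)}{n^s}=\frac{x^{2(1-s)}-x^{1-s}}{(1-s)^2\log x}\\
+\sum_{q\ge1}\frac{x^{-2q-s}-x^{-2(2q+s)}}{(2q+s)^2\log x}+\sum_\rho\frac{x^{\rho-s}-x^{2(\rho-s)}}{(s-\rho)^2\log x}.
\end{multline*}
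Call $\rho$ exceptional if $\beta>\frac12+\frac\delta4$ and $0<\gamma\le2T$. Partial summation gives
\begin{equation}\label{exc}
\sum_{\rho\text{ exceptional}}x^{2(\beta-1/2)}\ll Te^{-\psi/20}\log T.
\end{equation}
Let $\I$ consist of the $t\in[\sqrt T,T]$ with $|t-\gamma|\ge1/\log T$ for all exceptional zeros. The assertions about $\I$ follow from \eqref{exc}.

Now integrate the absolute values of the terms on the right of the identity over $\I$. The first term, the sum over $q$ and the zeros with $\gamma\notin(0,2T]$ contribute $O(xT^{1/2}\log T)$. An exceptional zero contributes $O(x^{2(\beta-1/2)})$. Each of the remaining $O(T\log T)$ zeros has $\s-\beta\ge\delta/4$ and contributes $O(x^{-\delta/4}/(\delta\log x))$. After multiplication by $V^{-1/2}\ll\delta$, the total is $O(Te^{-\psi/160})$.

On $\I$ every zero satisfies $|s-\rho|\gg1/\log T$. Hence each application of $\delta\frac d{dt}$ multiplies these termwise bounds by $O(\psi)$. Since $\psi^2e^{-\psi/160}\ll e^{-\psi/200}$, the lemma follows.
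\end{proof}

\subsection{The Proof of Theorem \ref{laplace}}
Say that $F=\sum a_{m,n}\chi(m)\overline{\chi(n)}$ has weight at most $k$ if all its terms have $mn\le e^{k/\delta}$, and put $\|F\|=\sum|a_{m,n}|$. Under multiplication, weights are subadditive and norms are submultiplicative. Integrating term by term gives
\begin{equation}\label{mv}
\E_TF=\E F+O(e^{k/\delta}\|F\|/T).
\end{equation}

Let $\bP_j$ be the part of $\bP$ with $j-1<\delta\log n\le j$, where $1\le j\le\lceil\psi/20\rceil$. In this block $|\mathbf c_n|\ll j^2\delta\Lambda(n)n^{-\s}$. So each real coordinate of $\bP_j$ has weight at most $j$ and norm $O(j^2e^{j/(2\delta)})$.

Grouping the powers of each prime expresses the random variable $\bP_j$ as a sum of independent centred variables. The squares of their supremum norms have sum
\[
\ll j^4\delta^2e^{-j}\sum_{n\le e^{j/\delta}}\frac{\Lambda(n)^2}{n}\ll j^6e^{-j}\ll e^{-7j/8}.
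\]
By Hoeffding's inequality,
\begin{equation}\label{mom}
\E|\bP_j|^{2k}\le(Cke^{-7j/8})^k\qquad(k\ge1).
\end{equation}
Put $S=\sum_je^{j/4}|\bP_j|$. Minkowski's inequality gives $\E S^{2k}\le(Ck)^k$. The same bounds apply to the blocks of $\bY$ and $\bY-\bP$, so for $a\ge0$,
\begin{equation}\label{subg}
\E e^{aS}+\E e^{a|\bY|}\ll e^{Ca^2},\qquad \E|\bY-\bP|^2\ll e^{-\psi/50}.
\end{equation}

Take $k=\lfloor\psi/(10j)\rfloor$, so that $\psi/20\le jk\le\psi/10$. Then $|\bP_j|^{2k}$ has weight at most $\psi/5$ and norm at most $C^kT^{1/5}$. Let $C_1$ be a large constant. By \eqref{mv} and \eqref{mom}, the proportion of $t\in[0,T]$ for which
\begin{equation}\label{bad}
|\bP_j|>C_1e^{-3j/8}\sqrt\psi
\end{equation}
is
\[
\ll\frac{(Cke^{-7j/8})^k+C^kT^{-3/5}}{(C_1^2\psi e^{-3j/4})^k}\ll e^{-jk/8}+e^{3jk/4}T^{-3/5}\ll e^{-\psi/160}.
\]
Let $\G$ be the set of $t\in\I$ such that \eqref{bad} holds for no $j$ and $|\bX-\bP|\le e^{-\psi/400}$. By Lemma \ref{approx}, its complement has measure $O(Te^{-\psi/400})$. On $\G$ both $S$ and $|\bX|$ are $O(\sqrt\psi)$.

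Suppose that $|w|\le\alpha\sqrt\psi$, where $0<\alpha\le1$. Define $F_k$ and $F$ by
\[
\exp\Big(\sum_j\omega^j\,w\cdot\bP_j\Big)=\sum_{k\ge0}F_k\omega^k,\qquad F=\sum_{k\le\psi/10}F_k.
\]
Cauchy's estimate on $|\omega|=e^{1/4}$ gives $|F_k|\le e^{-k/4+|w|S}$. Therefore
\begin{equation}\label{trunc}
F\ll e^{|w|S},\qquad e^{w\cdot\bP}-F\ll e^{-\psi/40}e^{|w|S}.
\end{equation}
Moreover, $F_k$ has weight at most $k$, and
\[
\sum_k\|F_k\|e^{-k/\delta}\le\exp\Big(\sum_j\|w\cdot\bP_j\|e^{-j/\delta}\Big)\le e^{C|w|}.
\]
Thus $\|F\|\le T^{1/10}e^{C|w|}$. From \eqref{mv}, \eqref{subg} and \eqref{trunc} we get
\begin{equation}\label{Fmean}
\E_TF=\E F+O(T^{-4/5}e^{C\alpha\psi}),\qquad \E_T|F|^2\ll e^{C\alpha\psi}.
\end{equation}

Consider the sequence
\[
\E_T(\one_\G e^{w\cdot\bX}),\quad\E_T(\one_\G e^{w\cdot\bP}),\quad\E_T(\one_\G F),\quad\E_TF,\quad\E F,\quad\E e^{w\cdot\bP},\quad\E e^{w\cdot\bY}.
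\]
Consecutive members differ by $O(e^{C\alpha\psi-\psi/800})$. The first step uses the definition of $\G$, and the second uses \eqref{trunc}. The third and fourth follow from \eqref{Fmean}, with the Cauchy--Schwarz inequality for the third. The fifth follows from \eqref{trunc} and \eqref{subg}. For the sixth, use $|e^a-e^b|\le|a-b|(|e^a|+|e^b|)$, Cauchy--Schwarz and \eqref{subg}. Choosing $\alpha$ small proves the theorem.\qed

\subsection{The Density of the Random Model}
Write $Y=\sum_pY_p$, where $Y_p$ contains the powers of $p$. Then $|Y_p|\le a_p$, where $a_p=V^{-1/2}\log p/(p^\s-1)$, and
\[
\sum_pa_p^2\ll1,\qquad\sum_pa_p^3\ll V^{-3/2},\qquad\sum_pa_p^4\ll V^{-2}.
\]
By orthogonality, $\E Y_p=\E Y_p^2=\E Y_p^3=0$ and
\[
\E|Y_p|^2=\frac{\log^2p}{V(p^{2\s}-1)},\qquad\E Y_p^2\overline{Y_p}=-\frac{\log^3p}{V^{3/2}(p^{2\s}-1)^2}.
\]
Put $b=\sum_p(p^{2\s}-1)^{-2}\log^3p\asymp1$. For $u\in\C$ it follows that $\E(u\cdot Y_p)^2\asymp|u|^2a_p^2$ and
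\begin{equation}\label{cum}
\E(u\cdot Y)^2=|u|^2,\qquad\E(u\cdot Y)^3=-\tfrac34bV^{-3/2}|u|^2\Re u.
\end{equation}
By \eqref{subg} we also have
\begin{equation}\label{nutail}
\nu(|z|>r)\ll e^{-cr^2}\qquad(r\ge0).
\end{equation}

\begin{lemma}\label{decay}
Let $\delta\le1/3$. For $p>e^{1/\delta}$ let $Z_p$ be a real random variable with $|Z_p|\ll p^{-1/3}$ and $\operatorname{Var}Z_p\gg a_p^2$. Then $\prod_p|\E e^{iuZ_p}|\ll e^{-c|u|}$ for real $u$.
\end{lemma}

\begin{proof}
We may assume that $|u|\ge1$. Take $P=\max(e^{1/\delta},C|u|^3)$, so that $|uZ_p|\le1$ for $p>P$. For such $p$, with $Z_p'$ an independent copy of $Z_p$,
\[
|\E e^{iuZ_p}|^2=\E\cos\big(u(Z_p-Z'_p)\big)\le1-cu^2a_p^2.
\]
Chebyshev's estimates give $\sum_{p>P}a_p^2\gg P^{-\delta}\gg|u|^{-1}$, and the result follows.
\end{proof}

\begin{lemma}\label{density}
If $V$ is sufficiently large, then $\nu$ has a continuous density $f$. For each $z$ with $|z|\le ce^{1/(2\delta)}$ there is $\lambda=\lambda(z)\in\C$ such that $|\lambda|\ll|z|$, $f(z)\gg e^{-|\lambda||z|}$, and
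\begin{equation}\label{reg}
e^{\lambda\cdot y}f(z+y)\ll f(z)\quad(y\in\C),\qquad e^{\lambda\cdot y}f(z+y)\gg f(z)\quad(|y|\le1).
\end{equation}
For the same $z$,
\begin{align}
\log\frac{f(z)}{\varphi(z)}&\ll V^{-3/2}(1+|z|)^3,\label{f1}\\
\log\frac{f(z)}{\varphi(z)}&=-\frac b8V^{-3/2}|z|^2\Re z+O\big(V^{-3/2}(1+|z|)+V^{-2}|z|^4\big).\label{f2}
\end{align}
\end{lemma}

\begin{proof}
For $\lambda\in\R^2$ put $K(\lambda)=\log\E e^{\lambda\cdot Y}\ge0$, and tilt the probability measure by $e^{\lambda\cdot Y-K(\lambda)}$. The $Y_p$ remain independent, and the derivatives of $K$ are sums of their cumulants under the tilted measure. So the derivatives of orders $2$, $3$ and $4$ are $O(1)$, $O(V^{-3/2})$ and $O(V^{-2})$, uniformly in $\lambda$. Let $H$ be the Hessian of $K$ at $\lambda$.

Let $Q=e^{1/(2\delta)}$ and $|\lambda|\le Q$. For $p>Q^2$ we have $|\lambda|a_p\ll1$, so the tilted law of $Y_p$ has density $\asymp1$ with respect to the original law. Its variance in every direction is therefore $\gg a_p^2$. Since $\sum_{p>Q^2}a_p^2\gg1$, the eigenvalues of $H$ are $\asymp1$.

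By Lemma \ref{decay}, the characteristic function of $Y-\nabla K(\lambda)$ under the tilted measure is $O(e^{-c|u|})$ for all $u\in\R^2$. For $|u|\le c\sqrt V$, Taylor expansion of each factor shows that it equals
\[
e^{-u\cdot Hu/2}\big(1+O(|u|^3V^{-3/2})\big).
\]
By Fourier inversion, this variable has a continuous density
\begin{equation}\label{llt}
f_\lambda(y)=\frac{e^{-y\cdot H^{-1}y/2}}{2\pi\sqrt{\det H}}+O(V^{-3/2}).
\end{equation}
In particular $f=f_0$ exists.

We have $K(\lambda)\gg|\lambda|^2$ for $|\lambda|\le Q$. So if $|z|\le cQ$, the function $K(\lambda)-\lambda\cdot z$ attains its minimum over this disk at an interior point $\lambda$, with $|\lambda|\ll|z|$ and $\nabla K(\lambda)=z$. Then
\[
e^{\lambda\cdot y}f(z+y)=e^{K(\lambda)-\lambda\cdot z}f_\lambda(y).
\]
With \eqref{llt} and $K\ge0$, this gives \eqref{reg} and the lower bound for $f(z)$.

Finally, $|z-\lambda|\ll\min(|z|,V^{-3/2}|z|^2)$ and $\log\det H\ll V^{-3/2}|z|$. Expanding about the minimum gives $K(z)-|z|^2=K(\lambda)-\lambda\cdot z+O(|z-\lambda|^2)$. Hence
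\[
\log(2\pi f(z))=K(z)-|z|^2+O\big(|z-\lambda|^2+V^{-3/2}(1+|z|)\big).
\]
Now expand $K(z)$ about $0$ using \eqref{cum}, to second order for \eqref{f1} and to third order for \eqref{f2}.
\end{proof}

\section{From the Laplace Transform to the Distribution}

In this section $\psi$ and $V$ are sufficiently large. Otherwise Corollary \ref{cor} and Theorem \ref{tv} are trivial or vacuous. Put $U=c_1\sqrt\psi/4$, and let
\[
\mu_0(B)=\frac1T\meas\{t\in\G:X(t)\in B\},\qquad\tau=\mu_0-\nu.
\]
Let $L\ge1$ be a constant to be chosen later. By Lemma \ref{density}, if $c_0$ is small in terms of $L$, then
\begin{equation}\label{range}
|\lambda(z)|\le U/L,\qquad e^{-c_1\psi+|\lambda(z)||z|}\le U^{-2}f(z)\qquad(|z|\le2r_0).
\end{equation}
Until $L$ is chosen, implied constants do not depend on $L$ or $c_0$.

\subsection{An Estimate for the Cauchy Transform}
For almost every $z$ we may define
\[
\mathcal C(z)=\int\frac{d\tau(\xi)}{\xi-z}.
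\]

\begin{lemma}\label{cauchy}
If $|z_0|\le2r_0$, then
\[
\int_{|z-z_0|\le1/U}|\mathcal C(z)|\,dA(z)\ll U^{-3}f(z_0).
\]
\end{lemma}

\begin{proof}
Let $\lambda=\lambda(z_0)$. Call $G$ admissible of size $M$ if $G(y)=\int e^{w\cdot y}\,d\varpi(w)$, where $\varpi$ is a complex measure of total variation at most $M$, supported on
\[
\{w\in\C^2:|w|\le4U,\ |\Re w|\le|\lambda|\}.
\]
For such $G$, Theorem \ref{laplace} and \eqref{range} give
\begin{equation}\label{adm}
\int G(\xi-z)\,d\tau(\xi)\ll MU^{-2}f(z_0)\qquad(|z-z_0|\le1/U).
\end{equation}

Fix a smooth radial probability density supported in the unit disk, and let $k(y)$ be its characteristic function. This is a real Schwartz function. It is also an average, over $0\le r\le1$, of the functions
\[
k_r(y)=\frac1{2\pi}\int_0^{2\pi}e^{ir\Re(e^{-i\theta}y)}\,d\theta.
\]
The imaginary part of $e^{-i\theta}y$ is odd under $\theta\mapsto2\arg y-\theta$, so
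\[
\frac{\partial}{\partial r}k_r(y)=\frac{iy}{2\pi}\int_0^{2\pi}e^{-i\theta}e^{ir\Re(e^{-i\theta}y)}\,d\theta.
\]
Integrating in $r$, we find that $(1-k(y))/y$ is the Fourier transform of a measure on the unit disk of total variation at most $1$.

The complex product $\bar\lambda y$ equals $w\cdot y$ with $w=(\bar\lambda,i\bar\lambda)$. Here $\Re w=\lambda$ and $|w|=\sqrt2|\lambda|$. It follows that
\[
\frac{1-e^{\bar\lambda y}k(Uy)}{y}=-\bar\lambda\int_0^1e^{v\bar\lambda y}\,dv+e^{\bar\lambda y}\,\frac{1-k(Uy)}y
\]
is admissible of size $2U$. Subtract this function from $1/y$ and apply \eqref{adm}. For $|z-z_0|\le1/U$ we obtain
\[
\mathcal C(z)\ll\frac{f(z_0)}U+\int\frac{|k(U(\xi-z))|}{|\xi-z|}\,e^{\lambda\cdot(\xi-z_0)}\,d(\mu_0+\nu)(\xi).
\]

Let $m$ be the convolution of $k^2$ with $(1+|y|)^{-3}$. Then $m(y)\asymp(1+|y|)^{-3}$. Integrating over $z$ therefore gives
\[
\int_{|z-z_0|\le1/U}|\mathcal C|\,dA\ll\frac{f(z_0)}{U^3}+\frac1U\int m(U(\xi-z_0))\,e^{\lambda\cdot(\xi-z_0)}\,d(\mu_0+\nu)(\xi).
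\]
Write $\mu_0+\nu=\tau+2\nu$. The Fourier transform of $m$ is bounded and supported in the disk of radius $2$, so $m(Uy)e^{\lambda\cdot y}$ is admissible of size $O(1)$. Hence $\tau$ contributes $O(U^{-2}f(z_0))$ to the last integral. By \eqref{reg}, so does $\nu$.
\end{proof}

\subsection{The Proof of Theorem \ref{main}}
If $g$ is Lipschitz with compact support, then $g(\xi)=\pi^{-1}\int\bar\partial g(z)(\xi-z)^{-1}dA(z)$. By Fubini's theorem,
\begin{equation}\label{pompeiu}
\int g\,d\tau=\frac1\pi\int\bar\partial g\;\mathcal C\,dA.
\end{equation}

Tile the plane with a grid of closed squares of side $l=L/U$. We may assume that $4l\le1\le r_0$. Let $E$ be a nonempty union of squares, each meeting the disk $|z|\le r_0$. Its boundary consists of edges $\mathfrak e$ that separate a square of $E$ from a square not in $E$. Let $z_{\mathfrak e}$ be the midpoint of $\mathfrak e$, and let $N_{\mathfrak e}$ be the closed $1/U$-neighbourhood of $\mathfrak e$. The functions
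\[
g_-(z)=\min(1,U\dist(z,\C\setminus E)),\qquad g_+(z)=\max(0,1-U\dist(z,E))
\]
are $U$-Lipschitz, satisfy $g_-\le\one_E\le g_+$, and equal $\one_E$ outside $\bigcup N_{\mathfrak e}$. So \eqref{pompeiu} gives
\[
|\mu(E)-\nu(E)|\le\sum_{\mathfrak e}\Delta_{\mathfrak e},\qquad\Delta_{\mathfrak e}=U\int_{N_{\mathfrak e}}|\mathcal C|\,dA+\nu(N_{\mathfrak e})+(\mu-\mu_0)(\C).
\]

By \eqref{reg} and \eqref{range}, $f\asymp f(z_{\mathfrak e})$ within distance $2l$ of $z_{\mathfrak e}$. Cover $N_{\mathfrak e}$ by $O(L)$ disks of radius $1/U$ centred in $N_{\mathfrak e}$, and apply Lemma \ref{cauchy}. Since also $(\mu-\mu_0)(\C)\ll e^{-c_1\psi}\le U^{-2}f(z_{\mathfrak e})$, we get
\[
\Delta_{\mathfrak e}\ll LU^{-2}f(z_{\mathfrak e}).
\]
On the other hand, each of the two squares having $\mathfrak e$ as a side has $\nu$-measure $\gg L^2U^{-2}f(z_{\mathfrak e})$. We now fix $L$ so large that $\Delta_{\mathfrak e}$ is at most a quarter of the $\nu$-measure of either square.

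Form $E^*$ by adding to $E$ the outer squares along its boundary edges, and $E_*$ by removing the inner ones. A square has four sides, so
\[
\nu(E_*)\le\mu(E)\le\nu(E^*).
\]
This also holds when $E$ is empty. Put $\e=3l$, which defines $C_0$. If $E$ is the union of the squares meeting $B$, then $B\subset E$ and $E^*\subset B^{+\e}$. If $E$ is the union of the squares contained in $B$, then $B^{-\e}\subset E_*$. This proves \eqref{model}, and \eqref{gauss} follows from \eqref{f1}.\qed

\subsection{The Proof of Corollary \ref{cor}}\label{corsec}
Let $r_1=c_0\min(\psi,V)^{1/2}\le r_0$. For $|z|\le2r_1$, \eqref{f1} gives $f\asymp\varphi$ and $f-\varphi\ll V^{-3/2}(1+|z|)^3\varphi$. Applying \eqref{model} to the disk $|z|\le r_1$ and using \eqref{nutail}, we get $\mu(|z|>r_1)\ll e^{-cr_1^2}$. Now apply \eqref{model} to the intersection of this disk with a Borel set $B$. We find that
\begin{equation}\label{general}
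\mu(B)-\Phi(B)\ll\Phi(B^{+\e}\setminus B^{-\e})+V^{-3/2}\int_B(1+|z|)^3\,d\Phi+e^{-cr_1^2},
\end{equation}
and the last term may be dropped if $B$ lies in the disk.

For convex $B$ it is classical that $\Phi(B^{+\e}\setminus B^{-\e})\ll\e$ \cite[\S3]{BR}. This gives \eqref{convex}.

For \eqref{relative}, rotate so that the rectangle is a product of two intervals. Let $a$ be an endpoint of one of them. Since $\e r\ll1$, the $\e$-neighbourhood of $a$ has Gaussian measure $\ll\e e^{-a^2/2}$. The interval itself has Gaussian measure $\gg\min(\ell,1/r)e^{-a^2/2}$. As $\e(r+\ell^{-1})\ll1$, it follows that
\begin{equation}\label{shell}
\Phi(B^{+\e}\setminus B^{-\e})\ll\e(r+\ell^{-1})\Phi(B),
\end{equation}
and \eqref{general} gives \eqref{relative}.

For the half-plane and the exterior of the disk, \eqref{shell} holds with $\ell=1$. Also, the integral in \eqref{general} is $O(r^3\Phi(B))$, and $\Phi(B)\gg e^{-r^2}$. When $r/r_1$ is small enough, the last term of \eqref{general} is therefore $\ll\Phi(B)(\psi^{-1/2}+V^{-3/2})$.\qed

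\medskip
To see that the range of $r$ is sharp, suppose that $V\to\infty$ and $V=o(\psi)$. Let $B$ be a unit square centred at $a\sqrt V$, with $a>0$ small and fixed. Then $\mu(B)\sim\nu(B)$ by \eqref{model} and \eqref{shell}. So \eqref{f2} gives
\[
\mu(B)/\Phi(B)=\exp\big(-ba^3/8+O(a^4)+o(1)\big),
\]
which does not tend to $1$.

\subsection{The Proof of Theorem \ref{tv}}
Write $e^{-i\theta}X_d=\xi_d+i\eta_d$, so that $\delta\xi_d'=\xi_{d+1}$ and $\delta\eta_d'=\eta_{d+1}$. Put $\kappa=U^{-1/2}\asymp\psi^{-1/4}$ and
\[
\Pi(y)=\frac{\kappa^2}{y^2+\kappa^2}=\frac\kappa2\int_\R e^{-\kappa|u|}e^{iuy}\,du.
\]
We first show that, for $d=0,1$ and all real $a$,
\begin{equation}\label{small}
\E_T\big(\one_\I\,\Pi(\xi_d-a)(1+|\xi_{d+1}|)\big)\ll\kappa.
\end{equation}
Changing $\theta$ then gives the same bound with $\eta$ in place of $\xi$.

The mean value theorem for Dirichlet polynomials gives $\E_T|\bP|^2\ll1$. By Lemma \ref{approx} and Cauchy--Schwarz, the set $\I\setminus\G$ therefore contributes $O(e^{-c\psi})$ to \eqref{small}.

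Let $\tilde\xi_d$ be the coordinate of $\bY$ corresponding to $\xi_d$. The part of $\tilde\xi_d$ that comes from $p$ is $O(p^{-1/3})$, and its variance is $\gg a_p^2$ if $p>e^{1/\delta}$. Tilting by $e^{\pm\tilde\xi_{d+1}}$ changes the law of each $\chi(p)$ by a factor $\asymp1$. So Lemma \ref{decay}, \eqref{subg} and Theorem \ref{laplace} give
\[
\E_T\big(\one_\G\,e^{iu\xi_d\pm\xi_{d+1}}\big)\ll e^{-c|u|}+e^{-c_1\psi}\qquad(|u|\le U).
\]
For all real $u$ the left side is $O(1)$, by the case $u=0$. Now use $1+|y|\le e^y+e^{-y}$ and the Fourier integral for $\Pi$. The contribution of $\G$ is $\ll\kappa+e^{-c_1\psi}+e^{-\kappa U}\ll\kappa$, which proves \eqref{small}.

Both $\mu$ and $\Phi$ give mass $O(e^{-c\psi})$ to $|z|>C\sqrt\psi$. By the regularity of Borel measures, it therefore suffices to compare $\E_T\big(g(\xi_0)\one_J(\eta_0)\big)$ with its Gaussian counterpart when $g$ is continuous, $|g|\le1$, and both $J$ and the support of $g$ lie in $[-2C\sqrt\psi,2C\sqrt\psi]$.

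Fix a real Schwartz function $\phi$ on $\R$ with integral $1$, whose Fourier transform is supported in $[-1,1]$. Write $\phi_M(y)=M\phi(My)$, and put $g_1=g*\phi_U$ and $j=\one_J*\phi_{1/\kappa}$. Then
\begin{equation}\label{jbd}
|j(y)-\one_J(y)|+\kappa|j'(y)|\ll\sum_{a\in\partial J}\Pi(y-a).
\end{equation}
Also $g-g_1=G'$, where $G$ is the convolution of $g$ with $\one_{y>0}-\int_{-\infty}^{Uy}\phi$. In particular $G\ll1/U=\kappa^2$.

By \eqref{small} and \eqref{jbd}, replacing $\one_J$ by $j$ costs $O(\kappa)$. To replace $g$ by $g_1$, let $q(y)=y/(y^2+\kappa^2)$. Then $yq(y)=1-\Pi(y)$, $|q|\le1/\kappa$ and $|q'|\le\Pi/\kappa^2$. On $\I$ the product rule gives
\begin{multline*}
(g-g_1)(\xi_0)\,j(\eta_0)=\delta\frac d{dt}\big(G(\xi_0)q(\xi_1)j(\eta_0)\big)\\
+O\Big(\Pi(\xi_1)(1+|\xi_2|)+\sum_{a\in\partial J}\Pi(\eta_0-a)|\eta_1|\Big).
\end{multline*}
The derivative term integrates to $O(\delta)$ on each interval of $\I$, and so to $O(T\psi e^{-\psi/20})$ in total. By \eqref{small}, replacing $g$ by $g_1$ also costs $O(\kappa)$.

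The function $g_1(y_1)j(y_2)$ is bounded, and its Fourier transform is $O(\psi)$ and supported in $[-U,U]^2$. By Theorem \ref{laplace}, its integrals against $\mu$ and $\nu$, in the rotated coordinates, differ by $O(\psi^2e^{-c_1\psi})$. By \eqref{f1} for $|z|\le\sqrt V$ and by \eqref{nutail}, the total variation of $\nu-\Phi$ is $O(V^{-3/2})$. Finally, in the Gaussian integral we may restore $g$ and $\one_J$ at a cost of $O(\kappa)$, by integration by parts and \eqref{jbd}.\qed

\section{Lower Bounds for the Rate of Convergence}

\subsection{A One-Sided Mean Value}
On the Riemann hypothesis, $\Re\zeta'/\zeta(\s+it)\ge-\frac12\log T$ for $0<t\le T$, whereas a Gaussian is unbounded below. The next lemma is an unconditional substitute for this observation.

\begin{lemma}\label{onesided}
Uniformly for $1/2<\s\le1$,
\[
\int_0^T\max\Big(\Re\frac{\zeta'}\zeta(\s+it),-\frac12\log T\Big)\,dt\le-\pi N(\s,T)+O(\log^2T).
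\]
\end{lemma}

\begin{proof}
The Hadamard product \cite[Chapter 12]{Dav} gives
\[
\Re\frac{\zeta'}\zeta(s)=\sum_\rho\frac{\s-\beta}{|s-\rho|^2}-W(t),\quad W(t)=\Re\Big(\frac1s+\frac1{s-1}+\frac12\frac{\Gamma'}\Gamma\Big(\frac s2\Big)\Big)-\frac{\log\pi}2.
\]
For $t\ge1$ we have $W(t)=\frac12\log\frac t{2\pi}+O(1/t)$. On $(0,1]$ we have $W\le C$, and $\int_0^1|W|\ll1$. Hence $W\le\frac12\log T$ on $(0,T]$. By the Riemann--von Mangoldt formula, $\int_0^TW=\pi N(T)+O(\log T)$, where $N(T)$ counts the zeros with $0<\gamma\le T$.

Let $\Sigma(t)\ge0$ be the part of the sum over zeros with $\beta<\s$. Both entries of the maximum in the lemma are at most $\Sigma(t)-W(t)$. Each term of $\Sigma$ has integral $\pi$ over $\R$. A zero whose ordinate lies at distance $d>0$ from $[0,T]$ contributes $O(\min(1,1/d,T/d^2))$ to $\int_0^T\Sigma$. Therefore
\[
\int_0^T\Sigma(t)\,dt\le\pi\big(N(T)-N(\s,T)\big)+O(\log^2T).
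\]
Subtracting $\int_0^TW$ completes the proof.
\end{proof}

\subsection{The Proof of Theorem \ref{lower}}
A half-plane $\Re z>y$ is an increasing union of rectangles. So for absolutely continuous $g$ with $g'$ integrable,
\begin{equation}\label{bv}
\Big|\int g(\Re z)\,d(\mu-\Phi)\Big|\le D\int_\R|g'|.
\end{equation}

Suppose first that $\psi\le\sqrt{\log T}$. Put $h=(\log T)/(2\sqrt V)$. Then $h\asymp\psi$ and
\[
h^2/2=\tfrac14\psi^2(1+O(\delta^2))=\psi^2/4+O(1).
\]
Take $g(y)=\min(\max(y,-h),h+1)$. Lemma \ref{onesided} gives
\[
\int g(\Re z)\,d\mu\le-\frac{2\pi hN(\s,T)}{T\log T}+O\Big(\frac{h\log T}T\Big).
\]
By the symmetry of the Gaussian,
\[
\int g(\Re z)\,d\Phi=\int_h^{h+1}\Phi(\Re z>y)\,dy\gg\frac{e^{-h^2/2}}{(1+h)^2}.
\]
The last quantity is $\gg T^{-1/3}$, so it absorbs the $O$-term above. Since $\int|g'|=2h+1$, \eqref{bv} yields
\[
D\gg\frac{e^{-h^2/2}}{(1+h)^3}+\frac h{1+h}\,\frac{N(\s,T)}{T\log T}.
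\]
This is \eqref{low1} if $h\ge1$. If $h<1$ it gives $D\gg1$, which again implies \eqref{low1}.

Now suppose that $\psi\ge C\log(V+2)$. Let $u_0$ be a small absolute constant. For $0<u\le u_0$, expansion of each Euler factor and \eqref{cum} give
\[
\E e^{iu\Re Y}=\exp\Big(-\frac{u^2}2+\frac{ibu^3}{8V^{3/2}}+O\Big(\frac{u^4}{V^2}\Big)\Big).
\]
As $V\gg1$, it follows that $\E\sin(u\Re Y)\gg u^3V^{-3/2}$. Fix a smooth probability density $\omega$ supported in $[u_0/2,u_0]$, and take $g(y)=\int\sin(uy)\omega(u)\,du$. This is an odd Schwartz function, so its Gaussian mean is zero. By Theorem \ref{laplace},
\[
\int g(\Re z)\,d\mu\ge cV^{-3/2}-O(e^{-c_1\psi})\gg V^{-3/2}.
\]
Hence $D\gg V^{-3/2}$ by \eqref{bv}.

Since $\Phi$ has a density, weak convergence of $\mu$ to $\Phi$ is equivalent to $D\to0$. If $D\to0$, the first lower bound forces $\psi\to\infty$. The second then forces $V\to\infty$, that is, $\s\to1/2$. The reverse implication is Lester's theorem, or \eqref{convex}.\qed

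\end{document}
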